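\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\vol}{vol}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
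\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\germ}{\mathfrak{m}}
\newcommand{\gerH}{\mathfrak{H}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The Optimal Bound for Denominators at CM Points of Genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent The goal of this paper is to find the largest power of a prime that can occur in the denominator of an invariant of a genus $2$ curve with complex multiplication. The question comes from the construction of curves over finite fields by the CM method. One computes approximations to Igusa class polynomials, whose coefficients are rational numbers, and these can be recognized with certainty only when their denominators are under control. The invariants have the form $f=g/\Theta^k$. Here $\Theta$ is Igusa's cusp form of weight $10$, scaled to have coprime integral Fourier coefficients, and $g$ is a Siegel modular form of level one and weight $10k$ with integral Fourier coefficients.

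Let $v$ be a valuation of $\overline{\QQ}$ with $v(p)=1$. Goren and Lauter bounded the primes in the denominators in \cite{GL1}, and their powers in \cite{GL2}. The main theorem of \cite{GL2} concerns a point $\tau$ with CM by the maximal order of a primitive quartic field $K=\QQ(\sqrt d)(\sqrt r)$, where $r\in\ZZ[\sqrt d]$. It states that
\begin{equation}\label{eq:GL}
v(f(\tau))\geq -4k\Bigl(\log_p\frac{d\Tr(r)^2}{2}+1\Bigr)
\end{equation}
if the ramification index of $p$ in the normal closure of $K$ is less than $p$. Otherwise the logarithm is multiplied by $8$ and the $1$ becomes a $2$. Streng's running time analysis \cite{Streng} rests on this bound.

Finer information is available on sums over CM cycles. For maximal orders, the formula conjectured by Bruinier and Yang \cite{BY} was proved under restrictions on $K$ by Yang \cite{Yang}. Howard and Yang \cite{HY} related the intersection numbers to Eisenstein series in much greater generality. Lauter and Viray \cite{LV} gave an explicit upper bound for every $K$, which is an equality when $\calO_K$ is monogenic over its real subring and $p$ avoids a finite set. The theorem of Andreatta, Goren, Howard and Madapusi Pera \cite{AGHM} allows other orders, but leaves the contribution of finitely many bad primes undetermined.

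We treat a single CM point, with no condition on the order or on the prime, and we obtain the best possible bound. Our main theorem is as follows.

\medskip

\noindent{\bf Theorem~\ref{thm:main}.} \emph{Let $\tau\in\gerH_2$ be a point whose endomorphism ring is an arbitrary order $\calO$ in a primitive quartic CM field. Let $\Delta$ be the discriminant of $\calO$, let $D$ be the discriminant of its real quadratic subring, and put}
\[N_\calO=\frac{\lfloor D/4\rfloor^2}{4D^3}\,\Delta\ \leq\ \min\Bigl\{\frac{\Delta}{500},\frac{\Delta}{64D}\Bigr\}.\]
\begin{enumerate}
\item \emph{If $p>N_\calO$ then $v(f(\tau))\geq0$. If $p\le N_\calO$ then}
\[v(f(\tau))\geq -k\,(\log_pN_\calO+1).\]
\item \emph{For every prime $p$ there are a function $f$ and a sequence of such points, with $\calO$ maximal and $N_\calO=\Delta/500\to\infty$, along which the difference of the two sides tends to $0$.}
\end{enumerate}

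\medskip

Thus neither the factor $k$ nor the constant $500$ can be improved at any prime, even in the setting of \cite{GL2}. In that setting $N_\calO\leq d\Tr(r)^2/4$, so we gain a factor of more than $4$ over \eqref{eq:GL}, and a factor of $32$ in the leading term when the ramification is high.

We also determine the exact value of $v(\Theta)$ at such a point, again for every order and every prime (Theorem~\ref{thm:exact}). It is a finite weighted sum of reciprocals of lattice indices, analogous to Keating's formula for quasi-canonical liftings. As a consequence, if $p$ does not split in the real subfield of the reflex field, then $N_\calO$ may be replaced in the inequality by the prime-to-$p$ part of $D$ (Corollary~\ref{cor:nonsplit}). Corollary~\ref{cor:split} gives bounds at the remaining CM points, those with non-simple Jacobian.

The proof of (1) follows the plan of \cite{GL1,GL2}. A denominator forces the abelian surface to be a product of elliptic curves over an artinian ring (\S\ref{sec:depth}), and this produces two non-commuting endomorphisms of one factor. We work with the degree of their commutator (\S\ref{sec:embedding}). This is the integer that governs the formulas of \cite{BY,Yang,LV}, and for a monogenic maximal order and an unramified prime, (1) can be extracted from the local multiplicities in \cite{LV}. Lemma~\ref{lem:commutator} removes these hypotheses. For (2) we construct solutions of the embedding problem and sieve for maximal orders among them (\S\ref{sec:sharp}).

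The exact formula is proved in \S\ref{sec:lifting}, which is independent of the main theorem. We place the obstructions to lifting endomorphisms on a $p$-adic disc and apply Jensen's formula there. The formal group that we use is modelled on one of Chai \cite{Chai}, and it plays the part of the formal Brauer group in Artin's work \cite{Artin}. Integrals of the kind we arrive at occur in Q.~Li's formula for CM cycles on Lubin--Tate spaces \cite{Li}. The idea of taking Fourier transforms of intersection numbers is due to C.~Li and W.~Zhang \cite{LZ}.

\section{Products of elliptic curves and the form $\Theta$}\label{sec:depth}

\subsection{Notation}
Let $\FF=\overline{\FF}_p$ and $W=W(\FF)$. Let $C$ be the completed algebraic closure of $W[1/p]$, and fix an embedding $\overline\QQ\to C$ inducing $v$. We denote by $M\subset C$ a finite extension of $W[1/p]$, which we enlarge when convenient, by $(R,\germ)$ its ring of integers, and by $G_M$ its absolute Galois group. A bar over a group scheme denotes reduction modulo $\germ$. The quaternion division algebra over $\QQ_p$ is $\BB$, its maximal order is $\calO_\BB$, and $\Pi$ is a uniformizer of $\calO_\BB$.

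Throughout, $A$ is a principally polarized abelian surface over $R$ and $\dagger$ is its Rosati involution. A CM point $\tau$ gives such a surface, with all its endomorphisms defined over $R$.

\subsection{The depth}
For an endomorphism $x$ of $\bar A[p^\infty]$, let $w(x)$ be the supremum of the numbers $v(t)$, $t\in\germ$, such that $x$ lifts to $R/(t)$. If $\bar A=E_1\times E_2$ with the product polarization, let $\varepsilon$ be the projector onto $E_1$ and call $w(A)=w(\varepsilon)$ the \emph{depth} of $A$. Otherwise put $w(A)=0$. By the Serre--Tate theorem, the decomposition lifts to $R/(t)$ if and only if $v(t)\leq w(A)$. We evaluate modular forms at $A$ using a generator of $\bigwedge^2H^0(A,\Omega^1)$.

\begin{lem}\label{lem:theta}
We have $v(\Theta(A))=2w(A)$. If $A$ is not a product, then $v(f(A))\geq-2kw(A)$, with equality if and only if $g$ does not vanish at $\bar A$.
\end{lem}

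\begin{proof}
Take $n\geq3$ prime to $p$. By the $q$-expansion principle, $g$ and $\Theta$ are sections of powers of the Hodge bundle on the fine moduli scheme $\mathscr A_{2,n}$ over $W$. Its special fibre is irreducible \cite{FC} and $\Theta\not\equiv0\pmod p$, so the divisor of $\Theta$ is horizontal. On $\gerH_2$, the form $\Theta$ vanishes to order two along the locus of products and nowhere else, and $\gerH_2\to\mathscr A_{2,n}(\CC)$ is unramified. So the divisor of $\Theta$ is twice the closure of the locus of products. By \cite[\S4]{GL2}, the completion of this closure at $E_1\times E_2$ is the locus where the decomposition lifts. The lemma follows.
\end{proof}

(The multiplicity $4$ used in \cite{GL2} counts the ramification of $\mathscr A_{2,n}$ over the coarse moduli space a second time. This does no harm to the inequality proved there.)

\section{The embedding problem}\label{sec:embedding}

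\subsection{Commutators on a deformed elliptic curve}\label{subsec:GK}
We recall results of Gross and Keating \cite{Gross,GK}. Proofs, for all $p$, are in the chapters by Wewers, Vollaard and Rapoport in \cite{ARGOS}. Let $W[\![u]\!]$ be the deformation ring of the one-dimensional formal group of height $2$ over $\FF$, whose endomorphism ring is $\calO_\BB$. Let $F\subset\BB$ be a quadratic field and $\calO_s=\ZZ_p+p^s\calO_F$. If $F$ is ramified put $e_s=2p^s$. Otherwise put $e_0=1$ and $e_s=p^s+p^{s-1}$ for $s\geq1$.
\begin{enumerate}
\item[(a)] For a suitable coordinate $u$, the locus where $\calO_c$ lifts is defined by $\varphi_0\varphi_1\cdots\varphi_c$, where $\varphi_s(u)$ is an Eisenstein polynomial of degree $e_s$.
\item[(b)] Let $x\in\calO_\BB\setminus\calO_s$, and let $l$ be the largest integer with $x\in\calO_s+\Pi^l\calO_\BB$. The locus in $\Spf W[\![u]\!]/(\varphi_s)$ where $x$ lifts has length
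\[\sum_{j=0}^{\min\{l,2s-1\}}p^{\lfloor j/2\rfloor}+\frac{e_s}{2}\max\{0,l+1-2s\}.\]
In particular, the length is at most $(l+1)e_s/2$.
\end{enumerate}

\begin{lem}\label{lem:commutator}
Let $E$ be an elliptic curve over $R/(t)$, where $0\ne t\in\germ$, with supersingular reduction. If $x_1,x_2\in\End(E)$ do not commute, then
\[v(\deg[x_1,x_2])\geq\max\{1,\,2v(t)-1\}.\]
\end{lem}

\begin{proof}
Let $F=\QQ_p(x_1)$ and $\ZZ_p[x_1]=\calO_c$. Let $l$ be the largest integer with $x_2\in\calO_F+\Pi^l\calO_\BB$. Since $\calO_\BB/\Pi$ is commutative,
\[v(\deg[x_1,x_2])\geq 2c+\max\{1,l\}.\]
This proves the lemma if $v(t)\leq c+1$. Suppose that $v(t)>c+1$, and let $u_0\in\germ$ be a lift of the parameter of $E$. By (a), $\sum_{s\le c} v(\varphi_s(u_0))\geq v(t)$. Now $v(\varphi_s(u_0))\leq1$ unless $v(u_0)=1/e_s$, and the $e_s$ are distinct. Hence there is an $s$ with
\[v(u_0)=1/e_s,\qquad v(\varphi_s(u_0))\geq v(t)-c.\]
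Over $R/(t/p^c)$, the deformation is therefore pulled back from $W[\![u]\!]/(\varphi_s)$. Since $x_2$ lifts, (b) gives $u_0^n\equiv0\pmod{t/p^c}$ for some $n\leq(l+1)e_s/2$. So $v(t)-c\leq(l+1)/2$, that is, $2v(t)-1\leq 2c+l$.
\end{proof}

\subsection{The size of a commutator}\label{subsec:size}
Suppose that $K=\End^0(A)$ is either a primitive quartic CM field or a product of two distinct imaginary quadratic fields. In both cases $K$ has no imaginary quadratic subfield. Let $K^+$ be the subalgebra fixed by $\dagger$. Let $\Delta$ and $D$ be the discriminants of $\calO=\End(A)$ and of $\calO\cap K^+$. Complete $1,(D+\sqrt D)/2$ to a basis of $\calO$ by elements $z_1,z_2$.

Assume that $\bar A=E_1\times E_2$ and that $\varepsilon\notin K^+$. The second condition is automatic when $K$ is a field. Being symmetric of trace zero, $\sqrt D$ acts by a matrix
\begin{equation}\label{eq:sqrtD}
\smat{a}{b}{b^\vee}{-a},\qquad a\in\ZZ,\quad a\equiv D\!\!\pmod 2,\quad a^2+\deg b=D.
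\end{equation}
Here $b\neq0$, because $\varepsilon\notin K^+$. Let $x_m=\varepsilon z_m\varepsilon\in\End(E_1)$, for $m=1,2$.

\begin{lem}\label{lem:size}
The curves $E_1,E_2$ are supersingular, and
\[0<\deg[x_1,x_2]\leq\frac{\lfloor D/4\rfloor^2}{4D^3}\Delta.\]
\end{lem}

\begin{proof}
The curves are isogenous. If they were ordinary, $K$ would be a maximal commutative subalgebra of $M_2(\End^0(E_1))$ and would contain its imaginary quadratic centre. So they are supersingular.

The space $\Hom(E_1,\bar A)\otimes\RR$ is a right module of rank two over the Hamilton quaternions $\End(E_1)\otimes\RR$, with the positive hermitian form $h^\dagger h'$. Write the inclusion of $E_1$ as $h_1+h_2$, where the $h_j$ lie in the two orthogonal eigenlines of $\sqrt D$. The numbers $s_j=h_j^\dagger h_j$ are the two conjugates of $s=(1+a/\sqrt D)/2\in K^+$, so that
\[0<s_1s_2=\frac{D-a^2}{4D}\leq\frac{\lfloor D/4\rfloor}{D}.\]
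Write $K\otimes\RR=\CC\times\CC$ by means of embeddings $\phi_1,\phi_2$, with the $j$-th factor acting on the $j$-th line. Then $\sqrt{-1}\,h_j=h_j\iota_j$, where $\iota_j$ is a pure quaternion of norm one. For $z\in K$, the pure part of $\varepsilon z\varepsilon$ is
\begin{equation}\label{eq:pure}
s_1\operatorname{Im}\phi_1(z)\,\iota_1+s_2\operatorname{Im}\phi_2(z)\,\iota_2.
\end{equation}
Put $\lambda=\det(\operatorname{Im}\phi_j(z_m))$. Then
\begin{equation}\label{eq:lambda}
[x_1,x_2]=s_1s_2\lambda\,[\iota_1,\iota_2],\qquad \Delta=16D\lambda^2.
\end{equation}
The second identity comes from subtracting conjugate rows in the matrix of embeddings of our basis. Since $\Nrd[\iota_1,\iota_2]\leq4$, the upper bound follows.

If $[x_1,x_2]=0$, then $\iota_1=\pm\iota_2$. The map \eqref{eq:pure} then sends the two-dimensional space $\{z\in K:\bar z=-z\}$ into a real line, and hence into a $\QQ$-line of $\End^0(E_1)$. Let $z\neq0$ be in its kernel. The two conjugates of $(sz)^2\in K^+$ are equal and negative, so $\QQ(sz)$ is an imaginary quadratic subfield of $K$. This is a contradiction.
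\end{proof}

\section{Lifting symmetric endomorphisms}\label{sec:lifting}

\noindent In this section $\bar A$ is a product of two supersingular elliptic curves. Let $X=A[p^\infty]$ and let $T$ be its Tate module. Complex multiplication is not assumed until \S\ref{subsec:CM}.

\subsection{Two lattices}
We use the comparison theorem for $p$-divisible groups \cite{Fontaine}, \cite[\S\S3--5]{SW} in the following form. Put $B=B_{\rm cris}^{\varphi=1}$. For a $p$-divisible group $Y$ over $R$, put $\widetilde Y=\varprojlim_pY(\calO_C)$. Quasi-endomorphisms of $\bar Y$ lift uniquely to each $R/\germ^j$, and so act on $\widetilde Y$. There is an embedding $\widetilde Y\subset V_pY\otimes B$, which is the identity on $V_pY$ and is functorial for homomorphisms over $\calO_C$. Moreover
\[\End^0(\bar Y)=(\End(V_pY)\otimes B)^{G_M},\]
compatibly with the actions on $\widetilde Y$.

A generator of $\ZZ_p(1)$ identifies $\widetilde\mu_{p^\infty}$ with a subspace $U\subset B$ containing $\QQ_p$. Let $\mathbf e\colon U\to1+\germ_C$ be the projection to the initial coordinate. Its kernel is $\ZZ_p$, and $\QQ_p$ is the preimage of the roots of unity. The dual $(T_pY)^*$ is identified with $\Hom_{\calO_C}(Y,\mu_{p^\infty})$.

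Let $L\subset\End(T)$ and $\LL\subset\End(\bar X)$ be the lattices of elements fixed by $\dagger$. Put $V=L[1/p]$ and $\VV=\LL[1/p]=(V\otimes B)^{G_M}$. On $V\otimes B$ we have the quadratic form
\[Q(x)=\tfrac14\Tr(x^2)-\tfrac18\Tr(x)^2,\qquad (x,y)=Q(x+y)-Q(x)-Q(y).\]
The lattice $\LL$ consists of the matrices $\smat{a}{b}{\bar b}{a'}$ with $a,a'\in\ZZ_p$ and $b\in\calO_\BB$, and $Q=b\bar b-aa'$. Its dual $\LL^\vee$ is obtained by allowing $b\in\Pi^{-1}\calO_\BB$. In particular $Q(x)\notin\ZZ_p$ for $x\in\LL^\vee\setminus\LL$. For such $x$ we put $w(x)=0$.

The lattice $L$ has the same description with $b\in M_2(\ZZ_p)$, and so it is self-dual. For $z\in\End(T)$ there is thus a unique $y(z)\in L$ with $\Tr(xz)=(x,y(z))$ for all $x\in V\otimes B$. The map $z\mapsto y(z)$ is onto, because $L$ is a direct summand of $\End(T)$. If $x\in\VV$ and $z=u\otimes u'\in T\otimes T^*$, then $\Tr(xz)=u'(xu)$ lies in $U$. Hence $(\VV,V)\subset U$.

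\subsection{A form of Jensen's formula}
Fix an injective character $\psi\colon\mu_{p^\infty}(C)\to\CC^\times$. For $\xi\in1+\germ_C$, not a root of unity, put
\[\kappa(\xi)=\sum_{\zeta\in\mu_{p^\infty}(C)}\psi(\zeta)\max\Bigl\{0,\;v(\xi-\zeta)-\frac1{p-1}\Bigr\}.\]
At most one term is non-zero. We have
\[\kappa(\zeta\xi)=\psi(\zeta)\kappa(\xi),\qquad|\kappa(\xi)|\leq\max\{0,v(\log\xi)\}.\]
The inequality makes all integrals of $\kappa$ below absolutely convergent. We also have
\begin{equation}\label{eq:mean}
\text{the mean of $\kappa(\xi^a)$ over $a\in\ZZ_p^\times$ is }\ \frac{p\,v(\xi-1)-v(\xi^p-1)}{p-1}.
\end{equation}
Indeed, the mean of $\psi(\zeta^a)$ is $1$, $-1/(p-1)$ or $0$, according as the order of $\zeta$ is $1$, $p$ or larger. On the other side, $v(\xi^p-1)=\sum_{\zeta^p=1}v(\xi-\zeta)$, and $\min\{v(\xi-\zeta),1/(p-1)\}$ is the same for all $\zeta\in\mu_p$. By composing with $\mathbf e$, we view $\kappa$ as a function on $U\setminus\QQ_p$ and $\psi$ as a character of $\QQ_p/\ZZ_p$.

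\begin{lem}\label{lem:jensen}
Let $Z$ be a free $\ZZ_p$-module of finite rank, of volume one. Let $z\mapsto\chi_z$ be a $\ZZ_p$-linear map from $Z$ to the multiplicative group $1+\germ_C\,t\,\calO_C\langle t\rangle$. Suppose that:
\begin{enumerate}
\item $\log\chi_z=\delta(z)\ell(t)$, where $\delta\colon Z\to C$ is a non-zero linear map and $\ell=t+\cdots\in C[\![t]\!]$;
\item $t=0$ is the only point of $\calO_C$ at which all the $\chi_z$ equal $1$.
\end{enumerate}
Then there is a constant $c$ such that $\int_Z\kappa(\chi_z(t))\,dz=v(t)+c$ for all $t\in\calO_C$ with $\ell(t)\neq0$.
\end{lem}

\begin{proof}
By (1), $\ell$ lies in $C\langle t\rangle$. So it has finitely many zeros $t_i$ in $\calO_C$, say with multiplicities $m_i$. If $\delta(z)\neq0$, the zeros of $\chi_z-1$ are among the $t_i$ and have the same multiplicities. Weierstrass preparation gives
\[v(\chi_z(t)-1)=c(z)+\sum_{i:\ \chi_z(t_i)=1}m_i\,v(t-t_i),\]
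with $c(z)$ independent of $t$. The character $z\mapsto\chi_z(t_i)$ has finite order, say $p^{n_i}$. By \eqref{eq:mean}, the coefficient of $m_iv(t-t_i)$ in the integral is
\[\frac{p\cdot p^{-n_i}-p^{-\max\{n_i-1,0\}}}{p-1}.\]
This is $0$ if $n_i\geq1$ and $1$ if $n_i=0$. By (2), only the simple zero $t=0$ contributes.
\end{proof}

\subsection{A coordinate for the obstruction}
For an $R$-algebra $S$ in which $p$ is nilpotent, put
\[\calE(S)=\varinjlim_n\Hom_S(X[p^n],X).\]
The transition maps are given by composition with $p\colon X[p^{n+1}]\to X[p^n]$, and are injective. The $p^n$-torsion of $\calE(S)$ is $\End_S(X[p^n])$, and $\dagger$ acts on $\calE$. We extend $\calE$ to adic rings by taking inverse limits.

An element $x\in\End^0(\bar X)$ gives a point $[x]\in\calE(R)$. Over $R/\germ^j$ it is the restriction of $p^nx$ to $X[p^n]$, for $n$ large. The map $x\mapsto[x]$ is additive and commutes with $\dagger$. The point $[x]$ vanishes over $R/(t)$ if and only if $x$ is an endomorphism of $X$ over $R/(t)$.

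\begin{lem}\label{lem:smooth}
Let $\mathfrak t=\operatorname{Lie}X$. For an ideal $J\subset S$ of square zero there is a functorial exact sequence
\[0\to\mathfrak t\otimes_R\mathfrak t\otimes_RJ\to\calE(S)\to\calE(S/J)\to0.\]
On the kernel, $\dagger$ acts as minus the exchange of the two factors $\mathfrak t$.
\end{lem}

\begin{proof}
By the Weil pairing, an endomorphism of $X[p^n]$ is the same as a bimultiplicative map $X[p^n]\times X[p^n]\to\mathbb G_m$. The involution $\dagger$ exchanges the arguments and inverts the value. The maps that are trivial modulo $J$ are those of the form $1+b$, with $b$ biadditive and with coefficients in $J$. When $p^nS=0$, Cartier duality identifies these $b$ with $\operatorname{Lie}X^\vee\otimes\operatorname{Lie}X^\vee\otimes J$. This gives the kernel, since $X^\vee\cong X$.

Let $h\colon X[p^n]\to X$ be given over $S/J$. Push out $0\to X[p^n]\to X\to X\to0$ along $h$. We obtain an extension $Y$ of $X$ by $X$, and a map $s\colon X\to Y$ which lies over $p^n$ and restricts to $h$. The Hodge filtration of $Y$ is an extension of that of $X$ by itself. These modules are free, so it lifts to $S$ as such an extension inside the Dieudonn\'e crystal. By Grothendieck--Messing theory \cite{Messing}, $Y$ lifts to an extension of $X_S$ by $X_S$. By rigidity, $p^js$ lifts for some $j$, and the lift lies over $p^{n+j}$. Its restriction to $X[p^{n+j}]$ is a point of $\calE(S)$ lifting $h$.
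\end{proof}

On artinian local $R$-algebras with residue field $\FF$, the functor $\widehat\calE(S)=\ker(\calE(S)\to\calE(\FF))$ commutes with fibre products. By the lemma and Schlessinger's criterion, it is a smooth formal group over $R$, with Lie algebra $\mathfrak t\otimes\mathfrak t$.

\begin{prop}\label{prop:period}
For $x\in\VV$ not lying in $V$, put $I(x)=\int_L\kappa((x,y))\,dy$, where $\vol(L)=1$. There is a constant $c$ such that
\[I(x)=w(x)+c\qquad\text{for all }x\in\LL^\vee,\ x\notin V.\]
\end{prop}

\begin{proof}
{\bf Step 1: A curve in $\calE$.} Let $\bar\gamma(t)\in\calE(\FF[t])$ be the matrix whose only non-zero entry is
\[E_2[p]\twoheadrightarrow\alpha_p\xrightarrow{\ t\ }\alpha_p\hookrightarrow E_1[p].\]
By Lemma~\ref{lem:smooth}, it lifts to $\gamma\in\calE(R\langle t\rangle)$. After subtracting $\gamma(0)$, we may assume $\gamma(0)=0$. Put $\beta=\gamma+\gamma^\dagger$. Its reduction $\bar\beta$ is additive in $t$ and is injective on points of any $\FF$-algebra. So $\beta$ restricts to a closed immersion $\Spf R[\![t]\!]\to\widehat\calE$.

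The endomorphism $1+\dagger$ of $\widehat\calE$ factors through this formal curve. Indeed, this is an identity of power series, which can be checked over $M$. There the logarithm turns $1+\dagger$ into a linear map of $\mathfrak t\otimes\mathfrak t\otimes M$, whose image is the line of alternating tensors. The curve $\beta$ lies in that line and hence equals it. We also see that
\begin{equation}\label{eq:ell}
\log_{\widehat\calE}\beta(t)=\ell(t)\,\beta'(0),\qquad\ell=t+\cdots\in M[\![t]\!].
\end{equation}

\smallskip\noindent{\bf Step 2: The curve passes through $[x]$.} Let $x\in\LL^\vee$. The reduced trace maps $\calO_\BB$ onto $\ZZ_p$, so $x=x'+x'^\dagger$ for an upper triangular matrix $x'$, with diagonal entries in $\calO_\BB$ and corner entry in $\Pi^{-1}\calO_\BB$. Modulo $\germ$ we have $[x']\equiv\gamma(t')$ for some $t'\in R$. Then $\gamma(t'+s)-[x']\in\widehat\calE(R[\![s]\!])$, and Step 1 gives
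\[\beta(t'+s)-[x]=\beta(h(s)),\qquad h\in R[\![s]\!].\]
Since $\bar\beta$ is additive and injective, $h\equiv s\pmod\germ$. So $h$ has a zero in $\germ$, and $[x]=\beta(t_x)$ for some $t_x\in R$. The point $\beta(t_x)$ vanishes modulo a proper ideal if and only if $t_x$ does. Therefore $v(t_x)=w(x)$.

\smallskip\noindent{\bf Step 3: Characters.} For $u=(u_n)\in T$, $u'\in T^*$ and $h\in\Hom_S(X[p^n],X)$, put
\[\chi_{u\otimes u'}(h)=u'(h(u_n))\in\mu_{p^\infty}(S\otimes_R\calO_C).\]
This defines characters $\chi_z$ of $\calE$, depending linearly on $z\in\End(T)$. By construction,
\[\chi_z([x])=\mathbf e(\Tr(xz))=\mathbf e((x,y(z))).\]
Write $\chi_z(t)$ for $\chi_z(\beta(t))\in\calO_C\langle t\rangle$. It is a $p$-power root of unity modulo $p$, so it lies in $1+\germ_Ct\,\calO_C\langle t\rangle$. It remains to check the hypotheses of Lemma~\ref{lem:jensen}, since $\ell(t_x)=0$ would imply $(x,L)\subset\QQ_p$, that is, $x\in V$.

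On $\widehat\calE$, the series $\log\chi_z$ is a linear form in $\log_{\widehat\calE}$. By \eqref{eq:ell}, $\log\chi_z(t)=\delta(z)\ell(t)$. If $\delta$ were zero, all the $\chi_z(t)$ would equal $1$, and Step 2 would give $(\LL^\vee,L)\subset\ZZ_p$. Then $\LL^\vee\subset L$, which is impossible because $Q$ is not integral on $\LL^\vee$. This proves (1).

Suppose that $\chi_z(t_0)=1$ for all $z$. Then $t_0$ is a zero of $\ell\in M\langle t\rangle$, and after enlarging $M$ we may assume $t_0\in R$. As $p\bar\gamma=0$, we have $p\gamma(t_0)\in\widehat\calE(R)$. By Step 1, $p^j\beta(t_0)=\beta(t_j)$ for $j\geq1$, with $t_j\in\germ$ tending to $0$. Each $t_j$ is a zero of $\ell$, so $t_j=0$ for some $j$. Hence $\beta(t_0)$ is an endomorphism of the finite flat group scheme $X[p^j]$ over $R$. It is killed by all the $\chi_z$, so it vanishes on the generic fibre and is zero. Therefore $t_0=0$, which proves (2).
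\end{proof}

\subsection{Lubin--Tate groups}\label{subsec:LT}
Let $F\subset M$ be an extension of $\QQ_p$ of degree $h$, and let $\calF$ be a Lubin--Tate group of $F$ over $R$. For a point $P$ of $\calF$ we write $v(P)$ for the valuation of its coordinate. If $\widetilde P=(P_n)\in\widetilde\calF$ is non-zero, then $v(P_n)\to0$, and $v(P_n)=p^hv(P_{n+1})$ for large $n$. Put
\[v^\flat(\widetilde P)=\lim_n p^{hn}v(P_n).\]
An isogeny $x$ of $\bar\calF$ is a power series of order $p^{\operatorname{ht}(x)}$, and $(x\widetilde P)_n\equiv x(P_n)\pmod{\germ\calO_C}$. It follows that
\begin{equation}\label{eq:height}
v^\flat(x\widetilde P)=p^{\operatorname{ht}(x)}v^\flat(\widetilde P)
\end{equation}
for every quasi-isogeny $x$. Give $T_p\calF$ and its dual volume one. For a locally constant function $\phi$ of compact support on $V_p\calF$, put $\widehat\phi(u')=\int\phi(u)\psi(-u'(u))\,du$.

\begin{lem}\label{lem:LT}
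For $\widetilde P\in\widetilde\calF\setminus V_p\calF$,
\[\int_{(V_p\calF)^*}\widehat\phi(u')\,\kappa(u'(\widetilde P))\,du'=\int_{V_p\calF}\phi(u)\,v^\flat(\widetilde P-u)\,du.\]
\end{lem}

\begin{proof}
On both sides, translating $\phi$ has the effect of translating $\widetilde P$, and replacing $\phi(u)$ by $\phi(u/p)$ has the effect of dividing $\widetilde P$ by $p$. So we may take $\phi$ to be the characteristic function of $T_p\calF$. We show that both sides then equal $v(P_0)$.

The series $[p^n]$ is a unit times the product of the linear factors given by the $p^n$-torsion points. So $v(P_0)$ is the sum of $v(P_n-u_n)$ over $u_n\in\calF[p^n](\calO_C)$. For $n$ large this sum is the right hand side.

The characters $u'\in(T_p\calF)^*$ separate the points of $\calF(\calO_C)$ \cite[\S4]{Tate}, and their logarithms are multiples of $\log_\calF$. Apply Lemma~\ref{lem:jensen} on closed discs of radius less than $1$. We get $\int\kappa(u'(P))\,du'=v(P)+c$ for all non-torsion $P$. Take $P=P_n$ and let $n\to\infty$. Then $v(P_n)\to0$, and the integral tends to $0$ because $v(\log_\calF P_n)\to-\infty$. Hence $c=0$.
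\end{proof}

\subsection{The case of complex multiplication}\label{subsec:CM}
Suppose now that $\End^0(A)$ contains a $\dagger$-stable CM algebra $K$ of degree four. Let $\Phi$ be the CM type, $K^*$ the reflex field, and $K^{*+}$ its real subfield.

Let $V_\QQ$ be the space of symmetric endomorphisms of $H_1(A(\CC),\QQ)$, so that $V=V_\QQ\otimes\QQ_p$. The polarization identifies $V_\QQ$ with $\bigwedge^2H_1$, up to a Tate twist. Over $\overline\QQ$, it is thus a sum of six lines, indexed by the pairs of embeddings of $K$. Under $Q$, each line pairs only with the line of the complementary pair. The lines indexed by the Galois conjugates of $\Phi$ span a rational subspace $V^{\rm tr}$. It is one-dimensional over $K^*$, which acts on the line of $\sigma\Phi$ through $\sigma$. Its orthogonal complement consists of the symmetric elements of $\End^0(A)$. On $V^{\rm tr}$ we have $Q=\Tr_{K^{*+}/\QQ}\circ\,\nu$, for a unique $K^{*+}$-valued quadratic form $\nu$ with $\nu(ay)=a\bar a\,\nu(y)$.

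Let $F^+$ be the closure of $K^{*+}$ in $C$. Put
\[F=K^*\otimes_{K^{*+}}F^+,\qquad V_1=V^{\rm tr}\otimes_{K^{*+}}F^+,\qquad V=V_0\perp V_1.\]
The group $G_M$ commutes with $K$. So it preserves this decomposition, and it acts $F$-linearly on $V_1$, preserving $\nu$. The Hodge--Tate weights of $V$ are $\pm1$ on the lines of $\Phi$ and $\bar\Phi$, which belong to $V_1$, and are $0$ on the other four lines.

A crystalline representation of $G_M$ with all weights zero is trivial, because the residue field is algebraically closed. Therefore
\[\VV=V_0\perp\VV_1,\qquad\VV_1=(V_1\otimes B)^{G_M},\qquad \VV\cap V=V_0,\]
and $\nu$ induces a form $\VV_1\to F^+$. We write $x=x_0+x_1$ for $x$ in $V$ or $\VV$. Moreover, $F$ is a field. Otherwise $V_1$ would have a direct summand whose weights sum to $1$, whereas all the slopes of $V$ are zero, $\bar A$ being supersingular.

Let $\ord$ be the normalized valuation of $F^+$. Let $e=\ord(p)$, let $q$ be the order of the residue field, and let $\partial$ be the exponent of the different of $F^+/\QQ_p$. For $j\in\ZZ$ and $x\in\VV$ put
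\[\Lambda_j=\{y\in V_1:\ord\nu(y)\geq j\},\qquad a_j=\frac1e\cdot\frac{[\Lambda_j:\Lambda_{j+1}]}{[\Lambda_j:\Lambda_{j+1}]+q},\]
\[\mu(x)=\sup\{\ord(\nu(y)-\nu(x_1)):\ y\in V_1,\ x_0+y\in L\}.\]
If $F/F^+$ is ramified, then $a_j=1/(2e)$. If it is unramified, then $ea_j$ is $q/(q+1)$ or $1/(q+1)$, according as $j$ is or is not a value of $\ord\nu$ on $V_1$. In both cases $a_j+a_{j+1}=1/e$.

\begin{thm}\label{thm:exact}
For every $x\in\LL$ with $x_1\neq0$,
\[w(x)=\sum_{j=-\partial}^{\mu(x)}\frac{a_j}{[\Lambda_j:\Lambda_j\cap L]}.\]
In particular, if $\End(A)$ is any order in a primitive quartic CM field, then
\[v(\Theta(A))=2\sum_{j=-\partial}^{\mu(\varepsilon)}\frac{a_j}{[\Lambda_j:\Lambda_j\cap L]}.\]
\end{thm}

\begin{proof}
For the second statement we need $\varepsilon_1\neq0$. If $\varepsilon\in V_0$, then by Tate's theorem a multiple of $\varepsilon$ lifts to $X$, and hence to $A$. This is impossible when $\End^0(A)$ is a field. By Lemma~\ref{lem:theta}, it remains to prove the first statement.

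\smallskip\noindent{\bf Step 1: A model for $V_1$.} Let $\calF$ be a Lubin--Tate group of $F$, and let $V'$ be the $F$-line of conjugate-linear endomorphisms of $V_p\calF$. It is crystalline, with weights $\pm1$ at the inclusion of $F$ and its conjugate, and weight $0$ at the other embeddings. After conjugating the $F$-structure of $V_1$ if necessary, $\Hom_F(V_1,V')$ has all weights zero, and so it is trivial. We may therefore identify $V_1$ with $V'$. Then $\nu(y)=\lambda y^2$ for some $\lambda\in F^{+\times}$, both on $V_1$ and on $\VV_1$. Furthermore, $H=F\oplus\VV_1$ is the algebra of $F^+$-linear quasi-endomorphisms of $\bar\calF$, which is the quaternion division algebra over $F^+$.

Fix a non-zero $u\in V_p\calF$. For $y\in V_1$ define $a\in F$ by $yu=au$. Then $y^2=a\bar a$, and
\begin{equation}\label{eq:nrd}
\nu(y)-\nu(x_1)=\lambda\Nrd(x_1-a)\qquad(x_1\in\VV_1).
\end{equation}
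On $H^\times$ we have $p^{\operatorname{ht}}=q^{\ord\Nrd}$, since both are characters trivial on the units and they agree at $p$. So \eqref{eq:height} shows that $v^\flat(x_1u-yu)$ is a positive constant times $q^{\ord(\nu(y)-\nu(x_1))}$.

\smallskip\noindent{\bf Step 2: The integral $I(x)$.} Let $x\in\VV$ with $x_1\ne0$. Use self-dual measures on $V_0$ and $V_1$, and put $\phi(y)=1_L(x_0+y)$ for $y\in V_1$. The function $1_L$ is its own Fourier transform, so Fourier inversion on $V_0$ gives
\[\int_{V_0}1_L(y_0+y_1)\,\psi((x_0,y_0))\,dy_0=\widehat\phi(y_1).\]
As $\kappa((x,y))=\psi((x_0,y_0))\,\kappa((x_1,y_1))$, we get $I(x)=\int_{V_1}\widehat\phi(y_1)\kappa((x_1,y_1))\,dy_1$. Identify $V_1$ with $V_p\calF$ by $y\mapsto yu$. The $B$-linear extension of this map sends $x_1$ to $x_1u\in\widetilde\calF$. Lemma~\ref{lem:LT} and Step 1 now give
\begin{equation}\label{eq:I}
I(x)=c'\int_{V_1}1_L(x_0+y)\,q^{\ord(\nu(y)-\nu(x_1))}\,dy,
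\end{equation}
where $c'>0$ does not depend on $x$.

\smallskip\noindent{\bf Step 3: A chain of lattices.} Put
\[\Gamma_j=\{(y,x)\in V\times\VV:\ y_0=x_0,\ \ord(\nu(y_1)-\nu(x_1))\geq j\}.\]
By \eqref{eq:nrd}, and since $\lambda$ is a reduced norm, the form $\nu(y_1)-\nu(x_1)$ is isometric to $(H,\Nrd)$. So $\Gamma_j$ is the product of the diagonal of $V_0\times V_0$ and the $j$-th power of the maximal ideal of $H$. The different of $H$ over $\QQ_p$ has exponent $1+2\partial$. Hence the annihilator of $\Gamma_j$ under $\psi((y,y')-(x,x'))$ is $\Gamma_{-j-1-2\partial}$.

Let $\LL_j=\{x\in\VV:\mu(x)\geq j\}$. It is the projection of $\Gamma_j\cap(L\times\VV)$, and it is a lattice. The annihilator of this intersection is $\Gamma_{-j-1-2\partial}+(L\times0)$. Also, $Q(y)-Q(x)=\Tr_{F^+/\QQ_p}(\nu(y_1)-\nu(x_1))$ on $\Gamma_j$. Therefore
\begin{equation}\label{eq:dual}
\LL_j^\vee=\LL_{-j-1-2\partial},\qquad Q(\LL_{-\partial})\subset\ZZ_p.
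\end{equation}

Write $q^n=\sum_{j\leq n}(q^j-q^{j-1})$ in \eqref{eq:I}. The set of $y$ with $x_0+y\in L$ and $\ord(\nu(y)-\nu(x_1))\geq j$ is a coset of $\Lambda_j\cap L$ if $x\in\LL_j$, and is empty otherwise. So
\[I(x)=\sum_{j\leq\mu(x)}\frac{a_j'}{[\Lambda_j:\Lambda_j\cap L]},\qquad a_j'=c'(q^j-q^{j-1})\vol(\Lambda_j).\]
We have $a'_{j+2}=a'_j$ and $a'_j/a'_{j+1}=[\Lambda_j:\Lambda_{j+1}]/q$. If $x\in\VV_1$ is non-zero and small, then $\mu(px)=\mu(x)+2e$, while $I(px)=I(x)+1$ by the definition of $\kappa$. Since $\Lambda_j\subset L$ for large $j$, it follows that $e(a_j'+a_{j+1}')=1$. Hence $a_j'=a_j$.

\smallskip\noindent{\bf Step 4: The constant.} Put $\sigma_n=\sum_{j\leq n}a_j/[\Lambda_j:\Lambda_j\cap L]$ and $\sigma_{-\infty}=0$. This sequence is strictly increasing. By Proposition~\ref{prop:period},
\[\sigma_{\mu(x)}=w(x)+c\qquad(x\in\LL^\vee,\ x_1\neq0).\]
We must show that $c=\sigma_{-\partial-1}$. Recall that $w>0$ on $\LL$ and $w=0$ on $\LL^\vee\setminus\LL$. So, among elements with $x_1\ne0$, the function $\mu$ has a constant value $n$ on $\LL^\vee\setminus\LL$, it is greater than $n$ on $\LL$, and $c=\sigma_n$. By \eqref{eq:dual}, $n\leq-\partial-1$.

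Suppose that $n<-\partial-1$. Take $j=n+1$, or $j$ sufficiently negative if $n=-\infty$. The elements with $x_1\neq0$ are dense, so $\LL^\vee\cap\LL_j=\LL$. In particular $\LL_j^\vee\subset\LL^\vee$. Since $j\leq-\partial-1$, \eqref{eq:dual} gives $\LL_j^\vee\subset\LL_j$ as well. So $\LL_j^\vee\subset\LL$, that is, $\LL^\vee\subset\LL_j$. This forces $\LL^\vee=\LL$, a contradiction.
\end{proof}

\begin{cor}\label{cor:trace}
For $x\in\LL$ with $x_1\neq0$, we have $2w(x)\leq v(4Q(x_1))+1$.
\end{cor}

\begin{proof}
Let $n=\ord(4\nu(x_1))$. The form \eqref{eq:nrd} is anisotropic, so for $y\neq0$ the ratio $\nu(y)/\nu(x_1)$ is not a norm from $F$. In particular it is not a square, and so $\ord(\nu(y)/\nu(x_1)-1)\le\ord(4)$. Hence $\mu(x)\leq n$. If $F/F^+$ is unramified, it also follows that $n$ is not a value of $\ord\nu$ on $V_1$. Thus $a_n\leq1/(2e)$ in all cases, and
\[2w(x)\leq2\sum_{j=-\partial}^na_j\leq\frac{n+\partial+1}{e}\leq\Bigl\lfloor\frac{n+\partial}{e}\Bigr\rfloor+1\leq v\bigl(\Tr_{F^+/\QQ_p}(4\nu(x_1))\bigr)+1.\qedhere\]
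\end{proof}

\section{CM points of large depth}\label{sec:sharp}

\subsection{A family of embeddings}\label{subsec:family}
In this section the letters $q,r,s,a,b,c,d$ denote integers. We begin with a maximal order of the kind considered by Ibukiyama \cite{Ibu}. Choose a prime $q\equiv3\pmod4$ such that $p$ is inert in $\QQ(\sqrt{-q})$. By quadratic reciprocity $-p$ is a square modulo $q$, so we may write $qs-r^2=p$. In the definite quaternion algebra with $i^2=-q$, $j^2=-pq$ and $ij=-ji$, put
\[x_0=\frac{1+i}2,\qquad y_0=\frac{ri+j}{q}.\]
These elements are integral and $x_0y_0$ has trace $-r$. So $1,x_0,y_0,x_0y_0$ span an order, of reduced discriminant $\Nrd[x_0,y_0]=p$. By Deuring's theorem it is $\End(E)$ for a supersingular elliptic curve $E$ over $\FF$.

Let $\omega=(1+\sqrt5)/2$ act on $E\times E$ by the symmetric matrix $\smat0111$. Let $P=p^m$ with $m\geq1$. Given integers with $ad-bc=P$, put
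\[\sa=a+c\omega,\qquad\sfb=b+d\omega,\qquad\eta=\sa x_0+\sfb y_0\in\End(E\times E).\]
Then $\eta$ commutes with $\omega$, and
\[\eta+\eta^\dagger=\sa,\qquad(\eta-\eta^\dagger)^2=-\theta,\qquad\theta=q\sa^2+4r\sa\sfb+4s\sfb^2.\]
Thus $\calO=\ZZ[\omega,\eta]$ is a $\dagger$-stable order in a quartic CM field $K$, of relative discriminant $(\theta)$ over $\ZZ[\omega]$.

The positive binary form defining $\theta$ has determinant $4p$. Let $n\in\ZZ$ be the inner product, for this form, of the vector $(\sa,\sfb)$ and its conjugate. These two vectors have determinant $\pm\sqrt5P$, so
\begin{equation}\label{eq:normtheta}
\Norm(\theta)=n^2+20pP^2,\qquad\Delta=25\,(n^2+20pP^2).
\end{equation}

\begin{lem}\label{lem:lift}
Suppose that $\Norm(\theta)$ is square-free and prime to $10p$. Then $K$ is primitive, $\calO$ is maximal, and there is a principally polarized abelian surface $A$ over $W$ with CM by $\calO$, such that $\bar A=E\times E$ and $w(A)\geq m+1$.
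\end{lem}

\begin{proof}
The field is primitive because $\Norm(\theta)$ is not a square. The order is maximal because $(\theta)$ is square-free.

Write $\eta=x+\omega y$, where $x=ax_0+by_0$ and $y=cx_0+dy_0$. If both $x$ and $y$ were in $\ZZ_p+\Pi\calO_\BB$, then $p$ would divide $\theta$. So one of them generates the ring of integers $\calO_F$ of an unramified quadratic field. That element is primitive in $\ZZ_px_0+\ZZ_py_0$, and $ad-bc=p^m$. Hence
\[x,y\in\calO_F+p^m\calO_\BB=\calO_F+\Pi^{2m+1}\calO_\BB.\]
By the case $s=0$ of \S\ref{subsec:GK}(b), the triple $(E,x,y)$ lifts to $W/p^{m+1}$. The square of this lift carries an action of $\calO$.

We continue by Grothendieck--Messing theory, one power of $p$ at a time. Since $p\nmid\Delta$, the crystalline cohomology is the sum of four eigenlines for $\calO$, and the polarization pairs each line only with its complex conjugate. The Hodge filtration is the sum of two non-conjugate lines. The same two lines give an isotropic $\calO$-stable lift at each step. The resulting formal abelian scheme is polarized, and hence algebraic.
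\end{proof}

\subsection{A lemma in sieve theory}

\begin{lem}\label{lem:sieve}
Let $0<\epsilon<1$. For every sufficiently large $m$ there are integers with $ad-bc=P$, such that $|n|\leq\epsilon P$ and $\Norm(\theta)$ is square-free and prime to $10p$.
\end{lem}

\begin{proof}
Implied constants may depend on $p,q,r,s$ and $\epsilon$. The number $n$ is a quadratic form in $a,b,c,d$. Over $\RR$, the two vectors defining $n$ can be any pair with the given determinant, and so can be orthogonal. After a rotation, we get a matrix in $\operatorname{SL}_2(\RR)$ with $n=0$ and $c>0$. Hence there are compact intervals $I_1,I_2,I_3$ of positive length, with $I_3\subset(0,\infty)$, such that $|n|\leq\epsilon P$ whenever $ad-bc=P$ and $(a,d,c)\in\sqrt P\,(I_1\times I_2\times I_3)$.

For a prime $c\in\sqrt P\,I_3$, let $S_c$ be the set of integer pairs $(a,d)\in\sqrt P\,(I_1\times I_2)$ with $ad\equiv P\pmod c$. Each pair determines $b$. Let $t$ be prime to $c$. By completing sums and applying Weil's bound for Kloosterman sums modulo $c$, the number of elements of $S_c$ in a given class modulo $t$ is
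\begin{equation}\label{eq:weil}
Z_c/t^2+O(P^{1/4}\log^2P),\qquad Z_c=P\,|I_1|\,|I_2|/c\asymp\sqrt P.
\end{equation}
Call a pair \emph{bad} at a prime $\ell$ if $\ell^2\mid\Norm(\theta)$, or if $\ell$ divides both $10p$ and $\Norm(\theta)$. For $\ell\neq c$ this depends only on $(a,d)$ modulo $\ell^2$. Let $\rho_\ell$ be the proportion of bad classes.

First, $\rho_\ell\le1-\ell^{-4}$. Take $a\equiv0\pmod\ell$. Then $\sa$ is a unit modulo $\ell$, and
\[\theta/\sa^2\equiv q+4rz+4sz^2,\qquad z=d/c-P/(c^2\omega).\]
This polynomial in $z$ is non-zero modulo every $\ell$, and is constant modulo $2$. So each prime of $\ZZ[\omega]$ above $\ell$ divides $\theta$ for at most two values of $d$ modulo $\ell$, and for none if $\ell=2$. As $3$ is inert in $\ZZ[\omega]$, some value of $d$ always remains.

Second, $\rho_\ell=O(\ell^{-2})$. With $\lambda=(r+\sqrt{-p})/(2s)$ we have
\[\theta=4s(\sfb+\lambda\sa)(\sfb+\bar\lambda\sa),\qquad c\,(\sfb+\lambda\sa)=(a+c\omega)(d+c\lambda)-P.\]
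For $\ell\nmid10psc$, the curve $\Norm(\theta)=0$ in the $(a,d)$-plane over $\overline{\FF}_\ell$ is therefore the union of four distinct smooth conics. It has $O(\ell)$ rational points, of which $O(1)$ are singular. A smooth point has $\ell$ bad lifts modulo $\ell^2$, and a singular point has at most $\ell^2$. This proves the claim.

It follows that $\prod_{\ell\leq Y}(1-\rho_\ell)\geq\rho$ for all $Y<c$, with $\rho>0$ independent of $Y$, $c$ and $m$. By \eqref{eq:weil}, the number of pairs in $S_c$ that are not bad at any $\ell\leq P^{1/20}$ is at least
\[\rho Z_c-O_Y(P^{1/4}\log^2P)-\sum_{Y<\ell\leq P^{1/20}}O\bigl(Z_c\ell^{-2}+\ell^2P^{1/4}\log^2P\bigr).\]
For a large fixed $Y$ and large $m$, this is at least $\rho Z_c/2$. Summing over the primes $c$, we obtain $\gg P/\log P$ matrices.

We remove the larger primes by Estermann's argument \cite{Est}. Consider the integers $|n|\leq P$ such that $\ell^2\mid n^2+20pP^2$ for some prime $\ell>P^{1/20}$. The primes $\ell\leq P^{3/4}$ account for $\sum_\ell O(P/\ell^2+1)=O(P^{19/20})$ of them. For larger $\ell$ we have $n^2-t\ell^2=-20pP^2$ with $0<t\ll P^{1/2}$. By the divisor bound in $\QQ(\sqrt t)$, each such equation has $P^{o(1)}$ solutions of size $O(P)$. So there are $O(P^{19/20})$ values of $n$ in all.

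Each value of $n$ comes from $P^{o(1)}$ of our matrices. Indeed, $2s(\sfb+\lambda\sa)$ determines the matrix, and it is an integer of the fixed field $\QQ(\sqrt5,\sqrt{-p})$, of norm $s^2(n^2+20pP^2)$, whose conjugates are $O(\sqrt P)$. So only $o(P/\log P)$ matrices are lost.
\end{proof}

\section{The main theorem}

\subsection{Statement and proof}
Let $f=g/\Theta^k$, where $k\geq1$ and $g$ is a modular form of level one and weight $10k$ with integral Fourier coefficients.

\begin{thm}\label{thm:main}
Let $\tau\in\gerH_2$ be a point whose endomorphism ring is an arbitrary order $\calO$ in a primitive quartic CM field. Let $\Delta$ be the discriminant of $\calO$, let $D$ be the discriminant of its real quadratic subring, and put
\[N_\calO=\frac{\lfloor D/4\rfloor^2}{4D^3}\,\Delta\ \leq\ \min\Bigl\{\frac{\Delta}{500},\frac{\Delta}{64D}\Bigr\}.\]
\begin{enumerate}
\item If $p>N_\calO$ then $v(f(\tau))\geq0$. If $p\le N_\calO$ then
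\[v(f(\tau))\geq -k\,(\log_pN_\calO+1).\]
\item For every prime $p$ there are a function $f$ and a sequence of such points, with $\calO$ maximal and $N_\calO=\Delta/500\to\infty$, along which the difference of the two sides tends to $0$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly $N_\calO\leq\Delta/(64D)$. If $D=5$ then $N_\calO=\Delta/500$. Otherwise $D\geq8$ and $N_\calO\leq\Delta/512$.

\smallskip\noindent{\bf Step 1: The bound.} Let $A$ be the abelian surface of $\tau$ and let $w=w(A)$. By Lemma~\ref{lem:theta}, $v(f(\tau))\geq-2kw$, so we may assume $w>0$. Choose $t\in R$ with $v(t)=w$. Over $R/(t)$ the surface is a product, and the elements $x_1,x_2$ of \S\ref{subsec:size} are endomorphisms of its first factor. Lemmas~\ref{lem:commutator} and~\ref{lem:size} give
\[p^{\max\{1,\,2w-1\}}\leq\deg[x_1,x_2]\leq N_\calO.\]
This proves (1).

\smallskip\noindent{\bf Step 2: Choosing the function.} Let $E$ be the curve of \S\ref{subsec:family}. Some power of the Hodge bundle on the moduli stack over $\ZZ$ is generated by its global sections \cite[Ch.~V, \S2]{FC}. So there is an integral form $g$, of some weight $10k>0$, that does not vanish at $E\times E$. We may divide $g$ by the gcd of its coefficients. By Lemma~\ref{lem:theta}, $v(f(A))=-2kw(A)$ whenever $\bar A=E\times E$.

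\smallskip\noindent{\bf Step 3: Choosing the points.} Fix $0<\epsilon<1$. For every large $m$, Lemmas~\ref{lem:lift} and~\ref{lem:sieve} and equation \eqref{eq:normtheta} give a point with maximal order, with $D=5$ and $\bar A=E\times E$, such that
\[w(A)\geq m+1,\qquad p^{2m+1}\leq N_\calO\leq(1+\epsilon)\,p^{2m+1}.\]
Then $0\leq v(f(\tau))+k(\log_pN_\calO+1)\leq k\log_p(1+\epsilon)$. Letting $\epsilon\to0$ and $m\to\infty$ proves (2).
\end{proof}

\begin{rmk}
Suppose that $\calO$ contains $\sqrt d$ and $\sqrt r$, as in \eqref{eq:GL}. Comparing $z_1,z_2$ with $\sqrt r,\sqrt d\sqrt r$ in \eqref{eq:lambda} gives $\lambda^2\leq4d\Norm(r)$. Hence
\[N_\calO\leq\Delta/(64D)\leq d\Norm(r)\leq d\Tr(r)^2/4.\]
Part (2) uses only $D=5$. We do not claim that the constant $\lfloor D/4\rfloor^2/(4D^3)$ is optimal for each fixed $D$.
\end{rmk}

\begin{exa}
Take the maximal order of $\QQ(\sqrt{-119+28\sqrt{17}})$, whose class polynomials are listed in \cite[\S3.6]{GL2}. Here $\Delta=7^2\cdot17^3$, $D=17$ and $N_\calO=196$. The largest prime in the denominators is $179$. For the Igusa invariant $i_1$, which has $k=6$, the smallest valuation at $179$ is $-12$. Theorem~\ref{thm:main} gives a lower bound of about $-12.1$, and \eqref{eq:GL} gives about $-84.5$.
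\end{exa}

\subsection{Class polynomials, non-split primes and non-simple Jacobians}

\begin{cor}
Let $h(x)=\prod_\tau(x-f(\tau))$, where $\tau$ runs over the isomorphism classes of points with endomorphism ring $\calO$. The coefficient of $x^{\deg h-j}$ is a rational number. It is $p$-integral if $p>N_\calO$, and has valuation at least $-jk(\log_pN_\calO+1)$ otherwise.
\end{cor}

\begin{proof}
The set of points is stable under the Galois group, and Theorem~\ref{thm:main} applies to each root.
\end{proof}

\begin{cor}\label{cor:nonsplit}
In the situation of Theorem~\ref{thm:main}, suppose that $p$ does not split in $K^{*+}$, and let $D'$ be the prime-to-$p$ part of $D$. Then
\[v(f(\tau))\geq-k\,(\log_pD'+1).\]
\end{cor}

\begin{proof}
We may assume $w(A)>0$, so that \S\ref{sec:lifting} applies by Lemma~\ref{lem:size}. The hypothesis gives $V_0=K^+\otimes\QQ_p$. With $a$ as in \eqref{eq:sqrtD}, we find $\varepsilon_0=(1+a/\sqrt D)/2$. Since $Q(\varepsilon)=0$, and $Q=-\Norm$ on $K^+$, we have $4Q(\varepsilon_1)=(D-a^2)/D$. Corollary~\ref{cor:trace} gives $p^{2w(A)-1}\leq(D-a^2)/p^{v(D)}\leq D'$.
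\end{proof}

The remaining CM points of the moduli space of curves have non-simple Jacobian. The case of the square of an elliptic curve with CM by a maximal order is studied in \cite{LRR}. The following bounds hold for all orders, but we do not claim that they are optimal.

\begin{cor}\label{cor:split}
Let $A$ be isogenous to a product $E\times E'$ of CM elliptic curves, and suppose that it is not a product as a polarized surface. Then either $v(f(A))\geq-2k/(p-1)$, or $v(f(A))\geq-k(\log_pN+1)$, where:
\begin{enumerate}
\item $N=\Delta/256$, with $\Delta$ the discriminant of $\End(A)$, if $E$ and $E'$ are not isogenous;
\item $N$ is the absolute value of the discriminant of the N\'eron--Severi lattice of $A$, if they are.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $w=w(A)>1/(p-1)$. The ideal of valuation $w$ then has topologically nilpotent divided powers, so $\varepsilon$ acts on the de Rham cohomology of $A/R$. If $\varepsilon$ were in $\End^0(A)$, it would preserve the Hodge filtration and would lift to $A$. So $\varepsilon\notin\End^0(A)$.

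In case (1) we have $D\geq4$, because $A$ is not a product. Step 1 of the proof of Theorem~\ref{thm:main} applies and gives $p^{2w-1}\leq\Delta/(64D)\le\Delta/256$.

In case (2), $\End^0(\bar A)\neq\End^0(A)$, so $\bar A$ is supersingular. The N\'eron--Severi lattice is the lattice of symmetric endomorphisms of $A$, with the form $-(\ ,\ )$, and it spans $V_0$. The element $\varepsilon_0$ lies in its dual, and $\varepsilon_1\neq0$. So $4NQ(\varepsilon_1)=-4NQ(\varepsilon_0)$ is an integer. The form $Q$ is positive definite on the symmetric elements of trace zero in $\End^0(\bar A)$, so $0<Q(\varepsilon_1)\leq Q(\varepsilon-\frac12)=\frac14$. Corollary~\ref{cor:trace} gives $p^{2w-1}\leq4NQ(\varepsilon_1)\leq N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHM} F. Andreatta, E. Z. Goren, B. Howard and K. Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}, Ann. of Math. 187 (2018).

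\bibitem{ARGOS} \emph{ARGOS seminar on intersections of modular correspondences}, Ast\'erisque 312 (2007).

\bibitem{Artin} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem{BY} J. H. Bruinier and T. Yang, \emph{CM-values of Hilbert modular functions}, Invent. Math. 163 (2006).

\bibitem{Chai} C.-L. Chai, \emph{Canonical coordinates on leaves of $p$-divisible groups: the two-slope case}, preprint.

\bibitem{Est} T. Estermann, \emph{Einige S\"atze \"uber quadratfreie Zahlen}, Math. Ann. 105 (1931).

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{Fontaine} J.-M. Fontaine, \emph{Sur certains types de repr\'esentations $p$-adiques du groupe de Galois d'un corps local; construction d'un anneau de Barsotti--Tate}, Ann. of Math. 115 (1982).

\bibitem{GL1} E. Z. Goren and K. E. Lauter, \emph{Class invariants for quartic CM fields}, Ann. Inst. Fourier 57 (2007).

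\bibitem{GL2} E. Z. Goren and K. E. Lauter, \emph{Genus 2 curves with complex multiplication}, arXiv:1003.4759.

\bibitem{Gross} B. H. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986).

\bibitem{GK} B. H. Gross and K. Keating, \emph{On the intersection of modular correspondences}, Invent. Math. 112 (1993).

\bibitem{HY} B. Howard and T. Yang, \emph{Intersections of Hirzebruch--Zagier divisors and CM cycles}, Lecture Notes in Math. 2041, Springer, 2012.

\bibitem{Ibu} T. Ibukiyama, \emph{On maximal orders of division quaternion algebras over the rational number field with certain optimal embeddings}, Nagoya Math. J. 88 (1982).

\bibitem{LV} K. Lauter and B. Viray, \emph{An arithmetic intersection formula for denominators of Igusa class polynomials}, Amer. J. Math. 137 (2015); arXiv:1210.7841.

\bibitem{LZ} C. Li and W. Zhang, \emph{Kudla--Rapoport cycles and derivatives of local densities}, J. Amer. Math. Soc. 35 (2022).

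\bibitem{Li} Q. Li, \emph{An intersection formula for CM cycles on Lubin--Tate spaces}, arXiv:1803.07553.

\bibitem{LRR} E. Lorenzo Garc\'ia, C. Ritzenthaler and F. Rodr\'iguez Villegas, \emph{An arithmetic intersection for squares of elliptic curves with complex multiplication}, arXiv:2412.08738.

\bibitem{Messing} W. Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem{SW} P. Scholze and J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).

\bibitem{Streng} M. Streng, \emph{Computing Igusa class polynomials}, Math. Comp. 83 (2014); arXiv:0903.4766.

\bibitem{Tate} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem{Yang} T. Yang, \emph{Arithmetic intersection on a Hilbert modular surface and the Faltings height}, arXiv:1008.1854.

\end{thebibliography}

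\end{document}
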